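\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hf}{\tfrac12}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\vac}{\ket{\mathbf q}}
\newcommand{\sy}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{\sc Conformal Blocks at $c=-2$\\ \&\\ Non-Abelian Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The conformal blocks of the $c=-2$ theory with $n$ twist fields of
diagonalisable, not necessarily commuting, $SL(2,\C)$ monodromy are shown to
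form the spinor module of the space of periods of a Fuchsian system. For a
spanning set of blocks, the square of the correlation function is the
isomonodromic tau function times an $n\times n$ determinant of periods.
Commuting monodromies give back Flohr's Lauricella formula. Generic monodromies
give a closed expression, for every $n$, for the Fourier series of Virasoro
blocks known as $c=-2$ tau functions. It follows that all $c=-2$ sphere blocks
in the comb channel with non-degenerate internal weights converge on their whole
natural domain and continue to the universal cover of configuration space.
\end{abstract}

\section{\sc Introduction}

Seiberg and Witten \cite{SW} reduced the low-energy dynamics of $N=2$ gauge
theory to the periods of a differential on an algebraic curve. Building on
\cite{Kniz,CVV}, Flohr \cite{Flohr} identified the periods of hyperelliptic
curves with conformal blocks of the conformal field theory (CFT) with $c=-2$.
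For fields of charges $\hat q_i$ and weights $\hf\hat q_i(\hat q_i-1)$ at
$t_1,\dots,t_{n-1},\infty$, his correlation function is the Lauricella integral
\begin{equation}\label{flohr}
 Z=\prod_{i<j<n}(t_i-t_j)^{\hat q_i\hat q_j}
   \int_\gamma\prod_{i<n}(z-t_i)^{-\hat q_i}\,\dd z\,,\qquad
 \sum_{i=1}^n\hat q_i=2\,.
\end{equation}
The integrand has scalar monodromy, the external weights obey a neutrality
condition, and the internal weights take only finitely many values. General
blocks are out of reach of this formula. These have since become important in
gauge theory: up to an elementary factor they are the instanton partition
functions of the $SU(2)^{n-3}$ linear quiver, and $c=-2$ corresponds to
$\epsilon_1=-2\epsilon_2$ \cite{AGT}.

In this paper we remove all three restrictions. We replace the scalar integrand
by a solution of a $2\times2$ Fuchsian system and prove that
\begin{equation}\label{main}
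 Z^2=\mathrm{const}\cdot\tau(t)\,\det P(t)\,.
\end{equation}
Here $\tau$ is the Jimbo-Miwa-Ueno tau function and $P$ is the matrix of periods
(\ref{P}). Blocks of this form span the space of all blocks, and their fermion
correlators are explicit as well. For generic monodromy and suitable cycles, $Z$
is a convergent Fourier series of Virasoro blocks with freely chosen internal
weights. Each such Virasoro block is therefore a Fourier coefficient of a
suitably normalised square root of $\tau\det P$.

At $c=1$ the corresponding Fourier series is $\tau$ itself \cite{GIL,ILT}. The
$c=-2$ series were introduced by Bershtein and Shchechkin \cite{BS}, who related
them bilinearly to Painlev\'e III. The closest work is that of Bershtein,
Grigorev and Shchechkin \cite{BGS}, which develops a proposal of Teschner.
Assuming that the blocks exist as analytic functions, they show that the
two-fermion correlator solves a modified Riemann-Hilbert problem. They solve this
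problem explicitly for three punctures, and they obtain bilinear relations, Wick
rules and a formula for the logarithmic derivative of the series. They also ask
for an isomonodromic definition of the space of such series at
$c=1-6(k-1)^2/k$. For $k=2$ we give such a definition, dispense with the
analytic assumption, and find the series and the two-fermion correlator in closed
form for any number of punctures. (A related project mentioned in \cite{BGS} was
not available to us.)

Several ingredients are known. The twisted modules are those of
\cite{Kausch,FL,Iwane}. That symplectic fermions coupled to a local system have
a finite-dimensional Fock space of blocks was observed by Gaiotto \cite{Gai}; see
also \cite{CDGG}. Determinants of hyperelliptic periods occur as $c=-2$
correlators in \cite{LPW}. Our sewing of Gaussian vertices and our use of shift
relations adapt the $c=1$ methods of \cite{ILT,GM,GL}. As for convergence,
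Le~Floch \cite{LeF} proves a positive radius for generic parameters and a large
set of central charges. Liouville blocks are constructed in \cite{BGKRX}, and the
continuation of four-point blocks also appears in \cite{CLE}.

Section 2 sets up the periods. Section 3 determines the conformal blocks and
proves (\ref{main}). Section 4 recovers (\ref{flohr}), treats the general
Virasoro blocks, and closes with a short outlook.

\section{\sc Seiberg-Witten Curves, Fuchsian Systems\\ and Their Periods}

The Seiberg-Witten curve of the $SU(2)^{n-3}$ theory is a double cover
$\det(\lambda-A(z)\dd z)=0$ of the $n$-punctured sphere, where $A$ is a traceless
matrix with simple poles \cite{Gai09}. The periods we need belong to the linear
system with the same matrix $A$. Nothing from gauge theory is used in the proofs.

Let $V=\C^2$ with $\sy u{u'}=\det(u,u')$, so that $\sy{Au}{u'}=-\sy u{Au'}$ for
traceless $A$. Let $X$ be the sphere with $n\geq3$ punctures $t_1,\dots,t_{n-1}$
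and $t_n=\infty$. The local coordinates are $x_i=z-t_i$ and $x_n=1/z$. We write
$t_{ij}=t_i-t_j$ and $\partial_i=\partial/\partial t_i$ for $i<n$. A term with
$t_n$ in a denominator is zero. The universal cover of the configuration space of
$t_1,\dots,t_{n-1}$ is called $\cC$.

Let $E$ be an $SL(2,\C)$ local system on $X$ whose monodromy around each puncture
is diagonalisable and different from the identity. Near $t_i$ choose an exponent
$q_i\notin\Z$ and flat sections $\varphi_i^\pm$ with
$\sy{\varphi_i^+}{\varphi_i^-}=1$, such that
$e_i^\pm=x_i^{\pm q_i}\varphi_i^\pm$ are single valued. Moving the punctures at
fixed monodromy carries these data to every point of $\cC$.

The frames $e_i^\pm$ extend $E$ to a vector bundle
$\mathcal O(k)\oplus\mathcal O(-k)$, $k\geq0$, on the sphere. The set $\cC^\circ$
where $k=0$ is empty or the complement of a hypersurface \cite{Mal}. By a theorem
of Bolibruch it is not empty if $E$ is irreducible \cite{Heu}. On $\cC^\circ$ the
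flat sections solve
\begin{equation}
 \nabla\varphi=\dd\varphi-A(z)\varphi\,\dd z=0\,,\qquad
 A(z)=\sum_{i<n}\frac{A_i}{z-t_i}\,,\qquad A_n=-\sum_{i<n}A_i\,.
\end{equation}
The vectors $v_i=e_i^+(0)$ and $w_i=e_i^-(0)$ satisfy $A_iv_i=-q_iv_i$,
$A_iw_i=q_iw_i$ and $\sy{v_i}{w_i}=1$. We keep $v_n,w_n$ constant. Then
isomonodromy and the tau function are expressed by \cite{JMU}
\begin{equation}\label{iso}
 \delta_i\varphi:=\Big(\partial_i+\frac{A_i}{z-t_i}\Big)\varphi=0\,,\qquad
 \partial_i\log\tau=\sum_{j\neq i}\frac{\tr A_iA_j}{t_{ij}}\,.
\end{equation}

Every point of $\cC$ has $k=0$ after a suitable integer shift of $q_1$. Indeed,
suppose $k>0$, and let $ae_1^++be_1^-$ generate $\mathcal O(k)$ near $t_1$. If
$a(0)\neq0$, replace $q_1$ by $q_1+1$, which replaces $e_1^\pm$ by
$x_1^{\pm1}e_1^\pm$. Otherwise replace it by $q_1-1$. In both cases the subbundle
acquires degree $k-1\geq0$, so the new bundle is
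$\mathcal O(k-1)\oplus\mathcal O(1-k)$. We may thus always work locally with a
Fuchsian system.

A twisted cycle $\gamma$ is a finite sum of paths in $X$, each carrying a flat
section $\varphi$, with total boundary zero. Their homology is $H=H_1(X,E)$.
Define the Cauchy transform and the periods of $\gamma$ by
\begin{equation}
 f_\gamma(y)=\int_\gamma\frac{\varphi(z)\,\dd z}{z-y}\,,\qquad
 \Pi_i(\gamma)=f_\gamma(t_i)\in V\,,\qquad \Pi_n(\gamma)=0\,.
\end{equation}
The function $f_\gamma$ jumps by $2\pi i\varphi$ across $\gamma$. Integration by
parts and (\ref{iso}) give
\begin{equation}\label{cauchy}
 \nabla f_\gamma=-\sum_{i<n}\frac{A_i\Pi_i(\gamma)}{y-t_i}\,\dd y\,,\qquad
 \delta_if_\gamma=\frac{A_i\Pi_i(\gamma)}{y-t_i}\,.
\end{equation}

Give $V^n$ the non-degenerate symmetric form
$(u,u')=-\sum_i\sy{A_iu_i}{u_i'}$. The diagonal $\Delta\cong V$ is isotropic, and
$\Delta^\perp=\{u:\sum A_iu_i=0\}$. Since
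$\sum A_i\Pi_i=\int_\gamma\dd\varphi=0$, the periods lie in $\Delta^\perp$.
No $A_i$ has an integer eigenvalue, so $H^1(X,E)$ is the space of forms
$\sum_{i<n}u_i\,\dd z/(z-t_i)$ modulo $\nabla V$ \cite{Del}. It is dual to $H$
under integration. The annihilator of $\nabla V$ in $V^{n-1}$ is
$\{u\in\Delta^\perp:u_n=0\}$, and therefore
\begin{equation}\label{H}
 \Pi:H\longrightarrow\Delta^\perp/\Delta\quad\text{is an isomorphism,}\qquad
 \dim H=2n-4\,.
\end{equation}
By (\ref{cauchy}) we have
$(\Pi(\gamma),\Pi(\gamma'))=\int_{\gamma'}\dd\sy{f_\gamma}{\varphi'}$. This is the
sum of the jumps $\pm2\pi i\sy\varphi{\varphi'}$ at the crossings of the two
cycles. The induced form on $H$ is thus topological, and in particular
independent of $t$. This is a twisted period relation in the sense of \cite{CM}.

A \emph{polarisation} is an isotropic subspace $\Lambda\subset H$ of dimension
$n-2$, the analogue of a choice of $a$-cycles. It defines the maximal isotropic
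subspace $K=\Delta+\Pi(\Lambda)$ of $V^n$. Take as a basis $k^1,\dots,k^n$ of $K$
two constant diagonal vectors and the periods of a basis of $\Lambda$. Put
\begin{equation}\label{P}
 P_{ai}=\sy{v_i}{k_i^a}\,,\qquad R_{ai}=\sy{k_i^a}{w_i}\,.
\end{equation}
Two rows of $P$ contain the components of the $v_i$. The others contain the
integrals $\int_\gamma\sy{v_i}{\varphi}\,\dd z/(z-t_i)$. By (\ref{iso}) and
(\ref{cauchy}), for $j\neq i$,
\begin{equation}\label{flow}
 \partial_iv_j=\frac{A_iv_j}{t_{ij}}\,,\qquad
 \partial_ik^a_j=\frac{A_i(k^a_j-k^a_i)}{t_{ij}}\,.
\end{equation}
Moreover $v_j$ and $k_j^a$ are invariant under a common translation of the $t_i$.

\section{\sc The $c=-2$ CFT and Twisted 1-Differentials}

The $c=-2$ theory is generated by a doublet of fermionic 1-differentials. Let
$W=\bigoplus_iV((x_i))$. The modes $\psi(f)$, $f\in W$, obey
\begin{equation}
 \{\psi(f),\psi(g)\}=(f,g):=\sum_i\Res_{t_i}\sy{\nabla f}{g}\,.
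\end{equation}
On $W_+=\bigoplus_iV[[x_i]]$ this form is the form of section 2, applied to the
values at the punctures.

At one puncture put $\alpha_r=\psi(x^r\varphi^+)$ for $r\in q+\Z$ and
$\beta_r=\psi(x^r\varphi^-)$ for $r\in-q+\Z$. Then
$\{\alpha_r,\beta_{r'}\}=r\,\delta_{r+r',0}$. The Fock module $\cF_q$ is generated
by an even vector $\ket q$ annihilated by $\alpha_{q+j}$ for $j\geq0$ and by
$\beta_{-q+j}$ for $j\geq1$. It contains vectors $\ket{q+m}$ of the same kind for
all $m\in\Z$, normalised by
\begin{equation}\label{shift}
 \beta_{-q}\ket q=\ket{q+1}\,,\qquad \alpha_q\ket{q+1}=q\ket q\,,
\end{equation}
and by the same rule with $q+m$ in place of $q$. As $q\notin\Z$, each of them
generates $\cF_q$. The operators
$L_k=\sum_r{:}\beta_{k-r}\alpha_r{:}+\hf q(q-1)\delta_{k,0}$ form a Virasoro
algebra with $c=-2$ \cite{Kausch}, and
\begin{equation}\label{vir}
 [L_k,\psi(f)]=-\psi(x^{k+1}\nabla_xf)\,,\qquad
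 L_{-1}\ket q=\beta_{-q}\alpha_{q-1}\ket q\,.
\end{equation}
The vector $\ket{q+m}$ is primary of weight $\hf(q+m)(q+m-1)$.

Let $\cF$ be the graded tensor product of the $\cF_{q_i}$, with generating vector
$\vac$. Let $U\subset W$ consist of the $V$-valued rational functions with poles
only at the punctures. It is isotropic by the residue theorem. Following
\cite{TUY}, a \emph{block} is a linear functional $\Psi$ on $\cF$ with
\begin{equation}
 \Psi\circ\psi(f)=0\qquad\text{for all }f\in U\,.
\end{equation}
A holomorphic family of blocks is \emph{flat} if
$D_i\Psi:=\partial_i\Psi-\Psi\circ L_{-1}^{(i)}$ vanishes for all $i<n$. Its
correlation function is $Z=\Psi(\vac)$. These notions depend only on $E$ and the
$\varphi_i^\pm$. An integer shift of $q_1$ merely selects another generating
vector, so they make sense on all of $\cC$.

For $\xi\in\cF$, the functional $f\mapsto\Psi(\psi(f)\xi)$ vanishes on $U$ and on
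series of high enough order. By Serre duality it equals
$\sum\Res\sy f{\omega_\xi}$ for a rational $V$-valued 1-differential $\omega_\xi$
with poles only at the punctures. This is the one-fermion correlator. It is
recovered by taking $f(y)=u/(z-y)$, for which
$\sum\Res\sy f{\omega}=\sy u{\omega(z)}/\dd z$. Consequently
\begin{equation}
 (Q_\gamma\Psi)(\xi):=\Psi(\psi(f_\gamma)\xi)=\int_\gamma\sy\varphi{\omega_\xi}
\end{equation}
is the screening charge, and it does not depend on the trivialisation. For
$f\in U$ we have $(f_\gamma,f)=-\int_\gamma\sy\varphi{\nabla f}=0$. Hence
$Q_\gamma$ maps blocks to blocks, and
$\{Q_\gamma,Q_{\gamma'}\}=(\Pi(\gamma),\Pi(\gamma'))$.

We now count the blocks. Write $a_i=\alpha^{(i)}_{q_i}$ and
$b_i=\beta^{(i)}_{-q_i}$, and let $\cF^0$ be the $2^n$-dimensional space generated
from $\vac$ by the $b_i$. On $\cF^0$ an element of $W_+$ acts through its values
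at the punctures. The value $u$ at $t_i$ acts as
\begin{equation}\label{zero}
 \psi_i(u)=\sy u{w_i}\,a_i+\sy{v_i}u\,b_i\,,\qquad\{a_i,b_j\}=q_i\delta_{ij}\,.
\end{equation}
Thus $\cF^0$ is the irreducible Clifford module of $V^n$. Partial fractions give
$W=U_-\oplus W_+$ and $U=U_-\oplus\Delta$, where $U_-$ is spanned by the functions
$u\,x_i^{-m}$ with $m\geq1$. By the Poincar\'e-Birkhoff-Witt theorem,
$\cF\cong\bigwedge U_-\otimes\cF^0$, so that
\begin{equation}
 \cF/\psi(U)\cF\cong\cF^0/\psi(\Delta)\cF^0\,.
\end{equation}
The right side is the irreducible Clifford module of $\Delta^\perp/\Delta\cong H$,
of dimension $2^{n-2}$. The reduction of any vector to $\cF^0$ is holomorphic in
$t$, so the blocks form a holomorphic vector bundle on $\cC$.

Consider a family $f(z;t)$. At $t_j$, expand it in the sections
$x_j^r\varphi_j^\pm$ and apply $\partial_i$ to the coefficients. The result is the
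expansion of $\delta_if$ if $j\neq i$, and of $\delta_if+\nabla_zf$ if $j=i$.
By (\ref{vir}) the extra term cancels against $L_{-1}^{(i)}$, which leaves
\begin{equation}
 D_i\big(\Psi\circ\psi(f)\big)=(D_i\Psi)\circ\psi(f)+\Psi\circ\psi(\delta_if)\,.
\end{equation}
Now $\delta_if\in U$ when $f\in U$, and also when $f=f_\gamma$, by (\ref{cauchy}).
So the commuting operators $D_i$ define a flat connection on the bundle of blocks,
and this connection commutes with the $Q_\gamma$.

In the irreducible Clifford module of an even-dimensional space, every maximal
isotropic subspace annihilates exactly one line. Given a basis of mutually
orthogonal hyperbolic pairs, choosing one vector from each pair in all possible
ways yields a basis of the module \cite{Chev}. Since $\cC$ is simply connected, we
have proved the following.

\begin{theorem}\label{thm1}
The flat blocks are holomorphic on all of $\cC$ and form a space of dimension
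$2^{n-2}$. The screening charges make it the irreducible Clifford module of $H$.
Each polarisation $\Lambda$ annihilates exactly one line $\C\Psi_\Lambda$, and
these lines span the space.
\end{theorem}

It remains to compute $\Psi=\Psi_\Lambda$ on $\cC^\circ$. It vanishes on
$\psi(K)\cF^0$. If $\det P=0$, some non-zero $k\in K$ has $k_i\in\C v_i$ for all
$i$, so that $\psi(k)\vac=0$. Choosing $k'$ with $(k,k')=1$ gives
$Z=\Psi(\{\psi(k),\psi(k')\}\vac)=0$. If $\det P\neq0$, then
$\cF^0=\bigwedge K\cdot\vac$, and so $Z\neq0$. Assume the latter, and put
$Z_{ji}=\Psi(b_jb_i\vac)=-Z_{ij}$. The identity $\Psi(\psi(k^a)b_i\vac)=0$ reads
\begin{equation}\label{Zji}
 q_iR_{ai}Z+\sum_jP_{aj}Z_{ji}=0\,,\qquad\text{that is,}\qquad
 Z_{ji}=-q_i\,(P^{-1}R)_{ji}\,Z\,.
\end{equation}

By (\ref{vir}), $\partial_iZ=-\Psi(\alpha^{(i)}_{q_i-1}b_i\vac)$. To evaluate this
we use $f=v_i/(z-t_i)\in U$. At $t_i$ it equals $x_i^{-1}e_i^+-e'+O(x_i)$, where
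$e'$ is the derivative of $e_i^+$ at $x_i=0$. On $\cF^0$ we therefore have
\[
 \psi(f)=\alpha^{(i)}_{q_i-1}-\psi_i(e')+\sum_{j\neq i}\frac{\psi_j(v_i)}{t_{ji}}\,.
\]
With $\kappa_{ij}=\sy{v_i}{v_j}/t_{ij}=\kappa_{ji}$, the identity
$\Psi(\psi(f)b_i\vac)=0$ becomes
\[
 \partial_iZ=-q_i\sy{e'}{w_i}Z+\sum_{j\neq i}\kappa_{ij}Z_{ji}\,.
\]
The linear system gives $e'=(A_i+q_i)e'+B_iv_i$ with
$B_i=\sum_{j\neq i}A_j/t_{ij}$. Hence $\sy{e'}{w_i}=\sy{B_iv_i}{w_i}$. Since
$\tr A_iB_i=-2q_i\sy{B_iv_i}{w_i}$, we obtain
\begin{equation}\label{KZ}
 \partial_i\log Z=\hf\,\partial_i\log\tau+\sum_{j\neq i}\kappa_{ij}\frac{Z_{ji}}Z\,.
\end{equation}

On the other hand, (\ref{flow}) and $k_i^a=R_{ai}v_i+P_{ai}w_i$ give, for $j\neq i$,
\[
 \partial_iP_{aj}=-\frac{\sy{v_j}{A_ik_i^a}}{t_{ij}}
 =-q_i\kappa_{ij}R_{ai}-\frac{q_i\sy{v_j}{w_i}}{t_{ij}}\,P_{ai}\,.
\]
The last term is a multiple of the $i$-th column of $P$, so it does not contribute
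to $(P^{-1}\partial_iP)_{jj}$. Using (\ref{Zji}), and translation invariance
$\partial_i=-\sum_{j\neq i}\partial_j$ for the $i$-th column, we find
\begin{equation}\label{diag}
 (P^{-1}\partial_iP)_{jj}=\kappa_{ij}\frac{Z_{ji}}Z\quad(j\neq i)\,,\qquad
 (P^{-1}\partial_iP)_{ii}=\sum_{j\neq i}\kappa_{ij}\frac{Z_{ji}}Z\,.
\end{equation}
Thus $\partial_i\log\det P$ is twice the sum in (\ref{KZ}), and
$Z^2/(\tau\det P)$ is constant.

The fermion correlators follow at once. If $\det P\neq0$, every $f\in W$ is a sum
$f'+f''$, where $f'\in U+\{f_\gamma:\gamma\in\Lambda\}$ and $\psi(f'')\vac=0$.
In $\Psi(\psi(f_1)\cdots\psi(f_m)\vac)$ we may replace $f_1$ by $f_1''$ and
anticommute it to the right. This gives Wick's theorem by induction. For the
two-point function, use
\[
 \Psi(\psi(f)\psi(g)\vac)=(f,g)Z-\Psi(\psi(g)\psi(f)\vac)
\]
with $f(y)=u/(z-y)$, and evaluate the last term by (\ref{zero}). It follows that
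for all $f,g\in W$ the left side is the iterated residue, first in $z'$ and then
in $z$, of $\mathcal S(f(z),z;g(z'),z')\,\dd z\,\dd z'$, where
\begin{align}
 \frac{\mathcal S(u,z;u',z')}{Z}={}&\frac{\sy u{u'}}{(z-z')^2}
   +\frac{\sy{u'}{A(z')u}}{z-z'}
   -\sum_{i<n}\frac{q_i\sy{v_i}u\sy{u'}{w_i}}{(z-t_i)(z'-t_i)}\nonumber\\
  &+\sum_{i,j<n}\frac{q_i\,(P^{-1}R)_{ji}\,\sy{v_i}u\sy{v_j}{u'}}{(z-t_i)(z'-t_j)}\,.
 \label{two}
\end{align}
We summarise.

\begin{theorem}\label{thm2}
For every polarisation $\Lambda$, the function $Z=\Psi_\Lambda(\vac)$ satisfies
\[
 Z^2=\mathrm{const}\cdot\tau\,\det P
\]
on $\cC^\circ$, with a non-zero constant. Where $\det P\neq0$, the correlator of
an even number of fermions, divided by $Z$, is the Pfaffian of the two-point
functions (\ref{two}), and the correlator of an odd number vanishes.
\end{theorem}

In particular $\tau\det P$ has a square root which is holomorphic on all of $\cC$.
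Inserting flat sections for $u$ and $u'$ in (\ref{two}) gives the two-fermion
correlator with constant monodromy. This is the object that \cite{BGS} compute for
$n=3$.

\section{\sc Virasoro Blocks from Periods}

The simplest case is that of commuting monodromies,
$A_i=\mathrm{diag}(-\nu_i,\nu_i)$. The flat sections are $(\chi,0)$ and
$(0,1/\chi)$ with $\chi=\prod_{i<n}(z-t_i)^{-\nu_i}$, and
$\tau=\prod_{i<j<n}t_{ij}^{2\nu_i\nu_j}$. At each puncture we take either $v_i$
along the first axis and $q_i=\nu_i$, or $v_i$ along the second axis and
$q_i=-\nu_i$. Let $J$ be the set of punctures of the second kind.

The two flat sections split $H$ into dual isotropic subspaces $H_+\oplus H_-$, and
the space of blocks is $\bigwedge H_+$. It is spanned by the $\Psi_\Lambda$ with
$\Lambda=\Lambda_+\oplus\Lambda_-$, where $\Lambda_+\subset H_+$ is arbitrary and
$\Lambda_-$ is its annihilator in $H_-$. The matrix $P$ splits into two blocks.
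The block $P_+$ has its columns in $J$ and has $1+\dim\Lambda_+$ rows, so $Z=0$
unless $\dim\Lambda_+=|J|-1$. In that case both blocks are square, and by duality
they are singular at the same points. Since $\kappa_{ij}=0$ for punctures of the
same kind, (\ref{diag}) shows that their determinants have the same logarithmic
derivative. Hence
\begin{equation}
 Z=\mathrm{const}\cdot\tau^{1/2}\det P_+\,.
\end{equation}

Take $J=\{1,n\}$, and put $\hat q_i=1-q_i$ for $i\in J$ and $\hat q_i=q_i$
otherwise. Then $\sum\hat q_i=2$, the space $\Lambda_+$ is spanned by one cycle
$\gamma$, and
\[
 \det P_+=\mathrm{const}\cdot\prod_{1<j<n}t_{1j}^{\hat q_j}
 \int_\gamma\prod_{i<n}(z-t_i)^{-\hat q_i}\,\dd z\,.
\]
This is exactly (\ref{flohr}). Integer charges are reached, as in \cite{Flohr}, by
specialising the exponents in the result. For $n=4$ and $\hat q_i=\hf$ we obtain
the torus periods $(t_{12}t_{13}t_{23})^{1/4}\oint\dd z/y$, where
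$y^2=\prod_{i<4}(z-t_i)$. More generally, if $E$ has any finite monodromy group,
abelian or not, the integrals in $P$ are periods on the corresponding Galois cover
of the sphere.

We turn to generic monodromy. Use momenta $p_i=q_i-\hf$, so that the weight is
$h(p)=\hf p^2-\frac18$. Put $t_1=0$, choose internal momenta
$\sigma_2,\dots,\sigma_{n-2}$, and set $\sigma_1=p_1$ and $\sigma_{n-1}=-p_n$. We
call these data \emph{generic} if
\begin{equation}\label{generic}
 2p_i\notin\Z\,,\qquad 2\sigma_k\notin\Z\,,\qquad
 p_k\pm\sigma_{k-1}\pm\sigma_k\notin\hf+\Z\quad(2\leq k\leq n-1)\,.
\end{equation}
Let $\cB(\sigma;t)$ be the $c=-2$ Virasoro block in the comb channel. It is the
product of $\prod_{k=2}^{n-1}t_k^{h(\sigma_k)-h(\sigma_{k-1})-h(p_k)}$ and a power
series in the ratios $t_k/t_{k+1}$ with constant term one.

At $c=-2$ the Kac determinant vanishes only for $2p\in\Z$ \cite{KR}. Comparing
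characters, we see that for $2q\notin\Z$ the module $\cF_q$ is the direct sum of
the irreducible Verma modules generated by the $\ket{q+m}$. We shall sew
three-point blocks and decompose the result accordingly.

\medskip\noindent\emph{Three points.}
Take punctures $0,1,\infty$ and generic exponents. Any traceless residues with
$\det A_i=-q_i^2$ and sum zero give the hypergeometric local system. It is
irreducible and depends only on the $q_i$ modulo $\Z$. The $v_i$ are pairwise
independent, since a common eigenvector would span an invariant line. We fix the
frames at $0$ and $\infty$, up to sign, by
\begin{equation}\label{frames}
 \varphi_2^+\propto\varphi_1^++\varphi_1^-\ \text{ on }(0,1)\,,\qquad
 \varphi_2^+\propto\varphi_3^++\varphi_3^-\ \text{ on }(1,\infty)\,,
\end{equation}
with real branches of $\log x_1$ and $\log x_3$.

Here $H$ has exactly two isotropic lines. Their blocks are homogeneous and of
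opposite parity. Let $\Psi$ be the even one. If $Z$ were zero, then
$\Psi(\psi(\Delta)b_i\vac)=0$ would give $\sum_{j\neq i}Z_{ji}v_j=0$. All $Z_{ji}$
would vanish, and with them $\Psi$. So $Z\neq0$, and Wick's theorem applies.

The block $\Psi$ obeys the Virasoro Ward identities. To see this, let the rational
vector fields with poles only at the punctures act on $\cF$ through the $L_k$. The
central terms cancel by the residue theorem. By (\ref{vir}) this Lie algebra
preserves the line $\C\Psi$. It is perfect, because
$2g\partial=[\partial,zg\partial]-[z\partial,g\partial]$, so it acts on this line
by zero.

Let $N(p_1,p_3)$ be the value of $\Psi$ on a product of primaries, where $p_2$ is
fixed and $p_1,p_3$ may now be shifted by integers. Take such a product $\xi$ of
odd parity, with exponents $q_1,q_2,q_3$. The differentials
$\sy\varphi{\omega_\xi}$, with $\varphi$ flat, have exponents $-q_i$ and $q_i-1$
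in the coordinate $x_i$. By (\ref{shift}), at $z=0$,
\[
 \sy{\varphi_1^+}{\omega_\xi}\sim(q_1-1)N(p_1-1,p_3)\,z^{-q_1}\dd z\,,\qquad
 \sy{\varphi_1^-}{\omega_\xi}\sim N(p_1+1,p_3)\,z^{q_1-1}\dd z\,.
\]
If $\omega_\xi\neq0$, they span a two-dimensional space by irreducibility. The
exponents satisfy the Fuchs relation, so Riemann's characterisation of the
hypergeometric equation gives
\[
 \sy{\varphi_2^+}{\omega_\xi}\propto z^{-q_1}(1-z)^{-q_2}\,
 {}_2F_1(2-q_1-q_2-q_3,\,1-q_1-q_2+q_3;\,2-2q_2;\,1-z)\,\dd z\,.
\]
Gauss's connection formula and (\ref{frames}) now yield
\begin{equation}\label{Nshift}
 \frac{N(p_1+1,p_3)}{N(p_1-1,p_3)}=(p_1-\hf)\,\frac{\Gamma(-2p_1)}{\Gamma(2p_1)}
 \prod_\pm\frac{\Gamma(\hf+p_1-p_2\pm p_3)}{\Gamma(\hf-p_1-p_2\pm p_3)}\,.
\end{equation}
The substitution $z\mapsto1/z$ gives the same relation with $1$ and $3$ exchanged.
Starting from $Z\neq0$, these relations determine $N$ for all even shifts.

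\medskip\noindent\emph{Sewing.}
Assume $0<|t_2|<\dots<|t_{n-1}|$. For $2\leq k\leq n-1$ let $E_k$ be the
three-point system with momenta $\sigma_{k-1},p_k,-\sigma_k$, rescaled to the
punctures $0,t_k,\infty$. Its even block is
\begin{equation}\label{scaled}
 \Psi_k=\Psi\circ\big(t_k^{-L_0}\otimes t_k^{-L_0}\otimes t_k^{L_0}\big)\,.
\end{equation}
Choose radii $|t_k|<\rho_k<|t_{k+1}|$, with $\rho_1=0$ and $\rho_{n-1}=\infty$.
Let $X_k$ be the region $\rho_{k-1}\leq|z|\leq\rho_k$. Glue $E_k$ to $E_{k+1}$
along $|z|=\rho_k$ by
\[
 \varphi^\pm_{\text{at $0$ of }E_{k+1}}
 =s_k^{\pm1/2}\,\varphi^\pm_{\text{at $\infty$ of }E_k}\,,\qquad s_k\in\C^*\,.
\]
This defines a local system $E(\sigma,s)$ with Fenchel-Nielsen coordinates
$\sigma_k,s_k$. Let $\gamma_k$ be a cycle inside $X_k$ spanning the isotropic line
which annihilates $\Psi_k$. The two isotropic lines of each $X_k$ form a
hyperbolic pair, and different $X_k$ give orthogonal pairs. So the $\gamma_k$ span
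a polarisation $\Lambda$.

On the $k$-th circle put $q=\sigma_k+\hf$ and $s=s_k$. The modules to be paired
are $\cF_{1-q}$, whose modes we mark by a prime, and $\cF_q$. A section
$z^r\varphi^\pm$ acts on both. The sewing vector $\Omega_k$ in the completed
tensor product is defined by
\begin{equation}\label{Omega}
 (\alpha'_{-r}+s^{-1/2}\alpha_r)\Omega_k=0\,,\qquad
 (\beta'_r+s^{1/2}\beta_{-r})\Omega_k=0\qquad(r\in q+\Z)\,.
\end{equation}
The solution is unique up to scale, namely
\[
 \Omega_k=\exp\Big(-\sum_{r\in q+\Z_{\geq0}}\frac{s^{1/2}}r\,\beta_{-r}\alpha'_{-r}
 -\sum_{r\in q+\Z_{<0}}\frac{s^{-1/2}}r\,\alpha_r\beta'_r\Big)\ket{1-q}\otimes\ket q\,.
\]
The operators $L_m-L'_{-m}$ preserve the conditions (\ref{Omega}) and span a
perfect Lie algebra, so they annihilate $\Omega_k$. In each charge sector,
$\Omega_k$ is therefore a multiple of the inverse Gram matrix of the Verma module.
The multiple is the coefficient $c(r)$ of $\ket{1-r}\otimes\ket r$. By
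(\ref{shift}) and (\ref{Omega}), $c(r+1)=\pm s^{1/2}c(r)$ with alternating signs.
Hence $c(r+2)=-s\,c(r)$.

Define a functional on $\cF$ by
\begin{equation}\label{sewn}
 \Psi(\xi_1\otimes\dots\otimes\xi_n)=(\Psi_2\otimes\dots\otimes\Psi_{n-1})
 (\xi_1\otimes\xi_2\otimes\Omega_2\otimes\xi_3\otimes\dots
  \otimes\Omega_{n-2}\otimes\xi_{n-1}\otimes\xi_n)\,.
\end{equation}
We first show that this converges. Expand in monomials in the creation modes, and
call the sum of $|r|$ over the modes of a monomial its level $l$. A monomial
contains $O(\sqrt l)$ modes, and its $L_0$ eigenvalue is $l+O(\sqrt l)$. Call a
quantity \emph{subexponential} if it is $O(e^{\eta l})$ for every $\eta>0$, where
$l$ is the total level involved. The number of monomials of level at most $l$ and
the coefficients of $\Omega_k$ are subexponential.

So are the values of the three-point block at $0,1,\infty$, for a fixed state at
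$1$. Such a value is a Pfaffian with $O(\sqrt l)$ rows, whose entries are residues
of (\ref{two}). That function has poles only at the punctures and at $z=z'$. The
contours around $0$ and $\infty$ can therefore be moved arbitrarily close to the
unit circle, and an entry is $O(e^{\eta(|r|+|r'|)})$. The Pfaffian has
$e^{O(\sqrt l\log l)}$ terms, which proves the claim.

By (\ref{scaled}), a term of (\ref{sewn}) with level $l_k$ on the $k$-th circle is
bounded by a subexponential factor times $\prod|t_k/t_{k+1}|^{l_k}$. The sum
converges absolutely. The convergence is locally uniform in $t$, $s$ and the
generic momenta.

Next we show that $\Psi$ is a block. Let $f$ be a section of $E_k$ near $X_k$,
meromorphic with poles only at the punctures. Let it act on a puncture through its
local expansion, and on a boundary circle through its expansion in the
$z^r\varphi^\pm$. Then $\Psi_k$ annihilates the sum of the three actions. For
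rational $f$ this is the definition of a block. In general, subtract the polar
parts and truncate the Laurent series to approximate $f$ uniformly on $X_k$ by
rational sections. The coefficients on $|z|=\rho$ are $O(\rho^{-\mathrm{Re}\,r})$
times the supremum of the section, so the bounds above allow the passage to the
limit.

For $f\in U$, apply this identity on every $X_k$ and sum over $k$ inside
(\ref{sewn}). The two contributions of each circle cancel by (\ref{Omega}). The
rearrangement is legitimate: a term with levels $l$ and $l'$ on the two sides of
the $k$-th circle is bounded by a subexponential factor times
$(|t_k|/\rho_k)^l(\rho_k/|t_{k+1}|)^{l'}$. What remains is $\Psi\circ\psi(f)=0$.

The same argument applies to $f=f_{\gamma_k}$. This section is holomorphic on
$X_j$ for $j\neq k$. On $X_k$ it differs from the Cauchy transform formed in $E_k$
by a section with no jump, and $\Psi_k$ annihilates that Cauchy transform by the
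choice of $\gamma_k$. Hence $Q_{\gamma_k}\Psi=0$. Finally, the Ward identity of
$z\partial_z$ and (\ref{scaled}) give
$\partial_k\Psi_k=\Psi_k\circ L_{-1}^{(k)}$, so $\Psi$ is flat. By
Theorem~\ref{thm1}, $\Psi$ is a multiple of $\Psi_\Lambda$.

Now evaluate (\ref{sewn}) on $\vac$. All $\Psi_k$ are even, so only the internal
momenta $\sigma+2m$, $m\in\Z^{n-3}$, contribute. Each contributes
$\cB(\sigma+2m;t)$ times a product of constants $N$ and $c$. To evaluate these,
let $G$ be the Barnes function and put
\begin{equation}
 \cG(x)=2^{x^2/4}(2\pi)^{-x/4}\,G(\tfrac x2+\tfrac34)\,G(\tfrac x2+\tfrac54)\,,
 \qquad \cG(x+1)=\Gamma(x+\hf)\,\cG(x-1)\,.
\end{equation}
The second relation is the duplication formula. The products over $\pm$ in
(\ref{Nshift}) and its mirror image are the shift ratios of
$\prod_{\pm,\pm}\cG(\pm p_1\pm p_3-p_2)$. When an internal momentum moves from
$\sigma-1$ to $\sigma+1$, the remaining factors from the two adjacent vertices and
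the factor $-s$ from $\Omega_k$ combine to
\[
 s\,\frac{2\sigma-1}{2\sigma+1}\,\frac{\Gamma(-2\sigma)^2}{\Gamma(2\sigma)^2}\,.
\]
This is $s$ times the shift ratio of $1/\prod_\pm\cG(\hf\pm2\sigma)$. Up to a
common constant, the coefficient of $\cB(\sigma+2m;t)$ is therefore
$s^mC(\sigma+2m)$, where $s^m=\prod s_k^{m_k}$ and
\begin{equation}
 C(\sigma)=\frac{\prod_{k=2}^{n-1}\prod_{\pm,\pm}\cG(\pm\sigma_{k-1}\pm\sigma_k-p_k)}
                {\prod_{k=2}^{n-2}\prod_\pm\cG(\hf\pm2\sigma_k)}\,.
\end{equation}
This is finite and non-zero by (\ref{generic}). The sum does not vanish
identically, since its terms with the smallest exponents cannot cancel when
$2\sigma_k\notin\Z$. Together with Theorem~\ref{thm2}, this proves the following.

\begin{theorem}\label{thm3}
For generic momenta and all $s\in(\C^*)^{n-3}$, the series
\[
 \cT(\sigma,s;t)=\sum_{m\in\Z^{n-3}}s^m\,C(\sigma+2m)\,\cB(\sigma+2m;t)
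\]
converges absolutely for $0<|t_2|<\dots<|t_{n-1}|$ and continues holomorphically
to the whole slice $t_1=0$ of $\cC$. It satisfies
\[
 \cT^2=\mathrm{const}\cdot\tau\,\det P
\]
with a non-zero constant independent of $t$. Here $\tau$ is the tau function of
$E(\sigma,s)$, and $P$ is its period matrix for the cycles
$\gamma_2,\dots,\gamma_{n-1}$.
\end{theorem}

Replacing $\sigma$ by $\sigma+\ell$, with $\ell\in\{0,1\}^{n-3}$, leaves the local
system unchanged. It exchanges the two isotropic lines of $X_k$ exactly when
$\ell_{k-1}+\ell_k$ is odd, where $\ell_1=\ell_{n-1}=0$. The resulting $2^{n-3}$
blocks belong to different choices from the hyperbolic pairs, so they form a basis
of the even blocks. Up to normalisation conventions, the series
$\cT(\sigma+\ell,s;t)$ are the $c=-2$ tau functions of \cite{BGS}. Their span is
thus the span of the functions $\sqrt{\tau\det P}$ over all polarisations. This
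description refers only to the Fuchsian system, and it does not depend on the
channel.

\begin{corollary}
Let the external weights be arbitrary and let $2\sigma_k\notin\Z$ for
$2\leq k\leq n-2$. Then the $c=-2$ block $\cB(\sigma;t)$ converges for
$0<|t_2|<\dots<|t_{n-1}|$ and continues holomorphically to the whole slice $t_1=0$
of $\cC$.
\end{corollary}

\begin{proof}
Locally in $t$, $s$ and the generic momenta, flatness is a finite linear system of
differential equations. Its coefficients are holomorphic in all these variables,
since triviality of the bundle is an open condition and the trivialisation depends
holomorphically on parameters. The continuation of $\cT$ is therefore jointly
holomorphic. For generic momenta the claim follows from
\[
 \cB(\sigma;t)=\frac1{C(\sigma)}\oint_{|s_k|=1}\cT(\sigma,s;t)
 \prod_{k=2}^{n-2}\frac{\dd s_k}{2\pi i\,s_k}\,.
\]
For arbitrary $p$, choose a direction $p'$ such that $p+\zeta p'$ is generic for
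all small $\zeta\neq0$. Each term of the series $\cB$ is entire in $p$. Averaging
over a small circle in $\zeta$ gives both the convergence and the continuation at
$\zeta=0$.
\end{proof}

Several questions remain open. We have not computed the constant in
Theorem~\ref{thm3} as a function of the monodromy, which would make the crossing
matrices of the series $\cT$ explicit. We have also left out unipotent local
monodromy and base curves of higher genus. Finally, the determinant arises from
the Clifford algebra of the screening charges, and we do not know what replaces it
at $c=1-6(k-1)^2/k$ for $k>2$.

\end{document}
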